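\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\var}{\operatorname{Var}}

\title{\bf Feedback Design before Cheap Talk:\\ A Short Proof of the Five-Region Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm releases public feedback about an employee's potential, and the employee then advises a manager through cheap talk. Kishishita and Tsujita (2026) show that, unless full disclosure is always optimal, the priors at which no disclosure is optimal form one interval or two, so that the optimal policy has at most five regions. We give a short, self-contained proof. The optimality of no disclosure reduces to one quadratic inequality. Evaluating it at a single point leaves only two possible numbers of equilibrium messages, and its solutions for each number form an interval. The proof needs no concave envelope, no common tangents, and no separate treatment of kinks or of convex and flat pieces. It also gives the two numbers in closed form.
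\begin{description}
\item[Keywords:] Information design; Cheap talk; Feedback; Supporting lines
\item[JEL Classification:] D82, D83, D23.
\end{description}
\end{abstract}

\section{Introduction}

A firm that assesses an employee's potential must decide how much of the assessment to release. The manager who chooses the employee's next project can put it to use. But the manager also needs the employee's own account of the project's circumstances, and a good assessment raises the employee's appetite for ambitious work, and with it the temptation to exaggerate. How much should the firm say?

\citet{KT} answer this question by placing a stage of Bayesian persuasion \citep{KG} before the uniform-quadratic game of \citet{CS}. Their main theorem (their Proposition~3) concerns the case in which full disclosure is not optimal. The priors at which no disclosure is optimal then form one interval or two, and any other prior is optimally split between the ends of the gap that contains it. Hence the policy has at most five regions, although the firm's payoff may consist of arbitrarily many quadratic pieces, one for each equilibrium number of messages.

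Their proof studies the concave envelope of this payoff. It removes kinks, convex pieces, and flat pieces from the contact set in turn, and shows that each remaining piece contributes at most an interval. It then solves for the common tangent of two pieces and shows that two successive common tangents would have their slopes in the wrong order.

We prove the full theorem from three shorter observations. First, no disclosure is optimal exactly when the tangent to the current piece lies above the whole payoff function. This is one inequality, \eqref{eq:star} below, required at every posterior mean. Second, we evaluate that inequality at one well-chosen posterior mean in a neighboring piece. It fails unless that point lies outside the range of possible posterior means, and this can happen for only one piece at each end of the range. Third, the inequality depends on the prior only through its distance from the point of evaluation, so its solutions within a piece form an interval.

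The argument also identifies the two pieces. If $L<H$ are the levels of potential and $d$ measures the conflict of interest, then the number of messages under optimal no disclosure is $\lfloor(2dL)^{-1/2}\rfloor$ or $\lceil(2dH)^{-1/2}\rceil$.

Sections 2 and 3 set out the model and derive the firm's payoff. Section 4 looks at a single quadratic piece, Section 5 treats the general case, and Section 6 concludes. Proofs are collected in the Appendix.

\paragraph{Related literature:} Our argument draws on two strands of work: cheap talk and information design.

First, the model, the theorem, and the description of the payoff as a maximum of quadratics are due to \citet{KT}. The other closely related study is \citet{JR}, who reach the same reduced problem up to rescaling. Their Lemma~3.1 writes the value of cheap talk as the value of optimal mediation \citep{GHPS} minus a square, which vanishes at the biases $1/(2n^2)$; these biases are also the exceptional ones in \citet{BBK}. That identity is our equation \eqref{eq:square}, and we adopt their term \emph{touch point}. Their Proposition~4.2 uses it to rule out no disclosure between two touch points that both lie in the range of posterior means. This does not by itself give the bound of two, because the stretches below the first touch point and above the last can each meet two pieces. Our new step is to compare the distances from one touch point to the prior mean and to the touch point of the prior's own piece. The latter need not lie in the range, and the comparison gives the exact bound at once. Common tangents, which both papers compute, are not needed.

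Second, certifying an optimal experiment by a line above the payoff is standard in information design \citep{KG,DM}. We prove the little that we need of this method. The only result we take as given is the textbook description of partition equilibria in \citet{CS}.

\section{Model}

We use the model of \citet{KT}. Its players are a designer $0$ (the firm), a sender $S$ (the employee), and a receiver $R$ (the manager).

\paragraph{Communication game:} A state $\omega$ is uniform on $[0,1]$. An independent attribute $\theta\in\{L,H\}$, with $0<L<H$, equals $H$ with prior probability $p\in(0,1)$. Only the sender sees $\omega$, and nobody sees $\theta$. An action $y\in\mathbb R$ gives player $i$ the utility
\[
u_i=-(y-\omega-\alpha_i\theta)^2,
\]
where $\alpha_0=1$, $0<\alpha_R<2$, and $\alpha_S>\alpha_R$. Write
\[
d=\alpha_S-\alpha_R>0,\qquad \beta=\alpha_R(2-\alpha_R)>0 .
\]

\paragraph{Feedback design:} The designer picks an experiment about $\theta$ with finitely many public signals. A signal $s$ that leads to the posterior probability $q$ of $H$ leads to the posterior mean $x=L+q(H-L)$. The prior mean is $\mu=L+p(H-L)$. An experiment is \emph{no disclosure} if it always leaves $q=p$, \emph{full disclosure} if it always gives $q\in\{0,1\}$, and \emph{partial disclosure} otherwise. Partial disclosure is \emph{strictly optimal} if some such experiment is optimal and neither extreme is.

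\paragraph{Timing of the game:} The designer commits to the experiment, and its signal is announced. The sender then learns $\omega$ and sends a costless message. Finally, the receiver picks $y$.

\paragraph{Equilibrium concept:} Play after each signal is a perfect Bayesian equilibrium, selected as follows.

\begin{assumption}[Equilibrium selection]
After every signal, the partition equilibrium with the most intervals of positive length is played.
\end{assumption}

\section{Equilibrium of the Communication Game}

\subsection{Equilibrium Characterization}

After a signal with posterior mean $x$, player $i$ evaluates actions by $-(y-\omega-\alpha_ix)^2$, up to a constant. Measuring the action net of $\alpha_Rx$ gives the uniform-quadratic game with bias $dx$, to which the following result applies \citep[Section~4]{CS}.

\begin{lemma}[Crawford and Sobel]\label{lem:CS}
An equilibrium with $n\ge1$ intervals exists if and only if $2dx\,n(n-1)<1$. In it, the receiver's mean squared error about $\omega$ is\footnote{Indifference at the boundaries makes each interval $4dx$ longer than the one before, so the lengths are $\ell_i=1/n+2dx(2i-n-1)$. The existence condition is $\ell_1>0$, and the error is $\sum_i\ell_i^3/12$.}
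\[
\frac1{12n^2}+\frac{d^2x^2(n^2-1)}3 .
\]
\end{lemma}

Put $t_1=\infty$ and $t_n=1/(2dn(n-1))$ for $n\ge2$. The selected number of messages $N(x)$ equals $n$ exactly when $t_{n+1}\le x<t_n$.

\subsection{The Designer's Problem}

The designer's error $y-\omega-\theta$ is the receiver's error about $\omega$ plus $\alpha_Rx-\theta$. Given $s$, these two terms are independent, the first has mean zero, and the second has mean square $\E[\theta^2\mid s]-\beta x^2$. Thus an experiment with random posterior mean $X$ gives the designer $\E[W(X)]-\E[\theta^2]$, where
\[
W(x)=W_{N(x)}(x),\qquad
W_n(x)=-\frac1{12n^2}+k_nx^2,\qquad
k_n=\beta-\frac{d^2(n^2-1)}3 .
\]
The feasible distributions of $X$ are the finitely supported distributions on $[L,H]$ with mean $\mu$.\footnote{To induce posterior probabilities $q_j$ with probabilities $F_j$, where $\sum_jF_jq_j=p$, send signal $j$ with probability $F_jq_j/p$ if $\theta=H$ and $F_j(1-q_j)/(1-p)$ if $\theta=L$.} The designer maximizes $\E[W(X)]$ over them.

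\begin{lemma}[Shape of $W$]\label{lem:shape}
For $x>0$, we have $W(x)=\max_{n\ge1}W_n(x)$, and $W(x)=W_n(x)$ if and only if $t_{n+1}\le x\le t_n$. On $[L,H]$, the function $W$ is the maximum of $W_1,\dots,W_{N(L)}$ and is therefore continuous.
\end{lemma}

It is useful to complete the square, as in \citet{JR}. Let
\[
A=\beta+\frac{d^2}3>0,\qquad G(x)=Ax^2-\frac{dx}3,\qquad
c_n=\frac{d^2n^2}3,\qquad z_n=\frac1{2dn^2}.
\]
Since $c_n(x-z_n)^2=c_nx^2-dx/3+1/(12n^2)$, we have
\begin{equation}\label{eq:square}
W_n(x)=G(x)-c_n(x-z_n)^2,\qquad -k_n=c_n-A .
\end{equation}
So all the pieces lie below one convex parabola $G$, and piece $n$ meets it at the \emph{touch point} $z_n$. The touch points interlace with the thresholds: $t_{n+1}<z_n<t_n$. We set $z_0=\infty$.

\section{Benchmark Case: A Single Quadratic Piece}

Suppose that $W=W_n$ throughout $[L,H]$. The tangent to $W_n$ at $x$ is the line
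\begin{equation}\label{eq:tangent}
z\longmapsto W_n(z)-k_n(z-x)^2 .
\end{equation}
Taking $x=\mu$ and averaging over $z=X$ gives $\E[W(X)]=W(\mu)+k_n\var(X)$. Hence no disclosure is uniquely optimal if $k_n<0$, and full disclosure is optimal otherwise. In the general case, we ask whether the same tangent also clears the other pieces.

\section{Main Analysis}

\subsection{Preliminaries}

Optimality will always be verified by one bound. If $T$ is affine and $T\ge W$ on $[L,H]$, then every experiment satisfies
\begin{equation}\label{eq:bound}
\E[W(X)]\le\E[T(X)]=T(\mu).
\end{equation}
If also $T(x)=W(x)$ at some $x\in(L,H)$, we call $x$ a \emph{contact point} and $T$ a \emph{supporting line} at $x$. Let $C$ be the set of contact points. It determines the optimal policy.

\begin{lemma}[Optimal experiments]\label{lem:gaps}
If $\mu\in C$, no disclosure is optimal. If $a<\mu<b$, where $a,b\in C\cup\{L,H\}$ and $(a,b)$ contains no contact point, then the experiment with posterior means $\{a,b\}$ is optimal and strictly better than no disclosure.
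\end{lemma}

To describe $C$, let $C_n$ be the set of $x\in(L,H)$ such that
\begin{equation}\label{eq:star}
W(z)-W_n(z)\le-k_n(z-x)^2\qquad\text{for all }z\in[L,H].\tag{$\star$}
\end{equation}
In words, what the other pieces gain over piece $n$ never exceeds the gap between piece $n$ and its tangent.

\begin{lemma}[Contact points]\label{lem:contact}
A point $x$ belongs to $C_n$ if and only if $x\in C$ and $W(x)=W_n(x)$. In that case, the only supporting line at $x$ is the tangent to $W_n$. In particular, $C=\bigcup_nC_n$.
\end{lemma}

\subsection{Optimality of Full Disclosure}

Let $W^{FD}$ be the affine function that agrees with $W$ at $L$ and $H$. Full disclosure yields $W^{FD}(\mu)$. Consider the condition
\begin{equation}\label{eq:FD}
W\le W^{FD}\quad\text{on }[L,H],
\end{equation}
which does not involve the prior.

\begin{proposition}[Full disclosure]\label{prop:full}
Full disclosure is optimal for every prior if \eqref{eq:FD} holds, and strictly suboptimal for every prior if it fails. Condition \eqref{eq:FD} holds whenever $d\le4\beta L$ or $dL\ge1/4$.
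\end{proposition}

This recovers Proposition~2 and Corollary~1 of \citet{KT}, with an explicit bound for small $d$. Their form of the condition is \eqref{eq:FD} divided by $(x-L)(H-x)$ and rearranged.

\subsection{Optimal Feedback Design}

We can now state the main theorem. Define
\[
n_L=\bigl\lfloor(2dL)^{-1/2}\bigr\rfloor,\qquad
n_H=\bigl\lceil(2dH)^{-1/2}\bigr\rceil .
\]

\begin{proposition}[Five-region theorem]\label{prop:main}
Suppose that \eqref{eq:FD} fails. The priors at which no disclosure is optimal form a set with nonempty interior, and $N(\mu)\in\{n_L,n_H\}$ at each of them. At every other prior, partial disclosure is strictly optimal. Moreover, one of the following holds.
\begin{enumerate}
\item \emph{One interval.} For some $0\le p_-<p_+\le1$, the no-disclosure set is $[p_-,p_+]\cap(0,1)$. An optimal experiment has posterior probabilities $\{0,p_-\}$ if $p<p_-$, and $\{p_+,1\}$ if $p>p_+$.
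\item \emph{Two intervals.} For some $0\le p_1\le p_2<p_3\le p_4\le1$, the no-disclosure set is $([p_1,p_2]\cup[p_3,p_4])\cap(0,1)$. An optimal experiment has posterior probabilities $\{0,p_1\}$ if $p<p_1$, $\{p_2,p_3\}$ if $p_2<p<p_3$, and $\{p_4,1\}$ if $p>p_4$.
\end{enumerate}
\end{proposition}

This is Proposition~3 of \citet{KT}, together with the identification of the message counts $n_L$ and $n_H$.

\paragraph{Idea of the proof:} Let $x\in C_n$, and evaluate \eqref{eq:star} at another touch point $z\in[L,H]$. By \eqref{eq:square}, the left side is $c_n(z-z_n)^2$, while the right side is less than $c_n(z-x)^2$. So $z$ is closer to $z_n$ than to $x$. But $x$ lies between $z_n$ and one of its two neighbors, and that neighbor is at least as close to $x$ as to $z_n$. The neighbor must therefore lie outside $[L,H]$. It can do so above $H$ or below $L$, which accounts for the number two.

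\medskip
The last result of \citet{KT} that we recover is their Corollary~2.

\begin{corollary}[Partial disclosure]\label{cor:partial}
Suppose that \eqref{eq:FD} fails. If some threshold $t_n$ lies in $(L,H)$, partial disclosure is strictly optimal on a nonempty open interval of priors. Otherwise, no disclosure is optimal for every prior.
\end{corollary}

\subsection{Summary and Examples}

The firm withholds all feedback only when the prior sustains $n_L$ or $n_H$ messages. Five regions therefore require $n_L\ne n_H$, which can be checked without solving the design problem.

The two leading examples of \citet{KT} have $\alpha_R=1$, $d=8/3$, and $H=1/10$, so that $n_H=2$. In the first, $L=1/40$ and $n_L=2$. There is thus a single no-disclosure interval, although $N$ takes three values on $[L,H]$. In the second, $L=311/20000$ and $n_L=3$. Here $N$ takes four values, and the two no-disclosure intervals that they find must be those with three and two messages.

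\section{Concluding Remarks}

The bound of two no-disclosure intervals reflects the two ends of the range of posterior means. Every piece of the payoff touches the same convex parabola, so a tangent taken on either side of a piece's touch point passes below the next touch point on that side. No disclosure survives only when that next point is out of the designer's reach. The argument rests on identity \eqref{eq:square}, and we make no claim beyond the uniform-quadratic model.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:shape}}

For $n\ge2$, subtraction gives
\[
W_n(x)-W_{n-1}(x)=\frac{(2n-1)d^2}3\,(t_n^2-x^2).
\]
The thresholds $t_n$ decrease strictly to zero. So the sequence $W_1(x),W_2(x),\dots$ rises strictly as long as $t_n>x$, has a tie if $t_n=x$, and falls strictly afterwards. Its maximizers are the $n$ with $t_{n+1}\le x\le t_n$, and $N(x)$ is one of them. Finally, $N(x)\le N(L)$ for $x\ge L$. \qed

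\subsection{Proof of Lemma~\ref{lem:gaps}}

The first claim is \eqref{eq:bound} for a supporting line at $\mu$.

For the second, let $T$ be the line through $(a,W(a))$ and $(b,W(b))$. If $a>L$, a supporting line at $a$ meets $T$ at $a$ and is weakly above $T$ at $b$, so it is weakly below $T$ on $[L,a]$. Hence $W\le T$ on $[L,a]$, which is also true if $a=L$. Likewise, $W\le T$ on $[b,H]$.

If $W\ge T$ somewhere in $(a,b)$, then $W-T$ would attain its maximum over $[L,H]$ in $(a,b)$. Raising $T$ by this maximum would give a supporting line there, contrary to assumption. Thus $W<T$ on $(a,b)$. The experiment with posterior means $\{a,b\}$ yields $T(\mu)>W(\mu)$ and is optimal by \eqref{eq:bound}. \qed

\subsection{Proof of Lemma~\ref{lem:contact}}

Let $T$ be a supporting line at $x$, and let $W(x)=W_n(x)$. Then $T\ge W\ge W_n$, with equality at the interior point $x$. So $T$ is the tangent \eqref{eq:tangent}, and $T\ge W$ is \eqref{eq:star}. Conversely, \eqref{eq:star} says that this tangent lies weakly above $W$, and $z=x$ gives $W(x)=W_n(x)$. \qed

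\subsection{Proof of Proposition~\ref{prop:full}}

If \eqref{eq:FD} holds, apply \eqref{eq:bound} with $T=W^{FD}$. If instead $W(z)>W^{FD}(z)$ for some $z$, take a distribution on $\{L,z,H\}$ with mean $\mu$ that gives $z$ a small probability $\varepsilon>0$. It beats full disclosure by $\varepsilon\,(W(z)-W^{FD}(z))$.

We always have $k_1=\beta>0$, and $dL\ge1/4$ forces $N(L)=1$. If $d\le4\beta L$, then for $2\le n\le N(L)$,
\[
\frac{d^2(n^2-1)}3\le\frac{d^2n(n-1)}2<\frac d{4L}\le\beta ,
\]
so $k_n>0$. In either case $W$ is a maximum of convex functions on $[L,H]$, which gives \eqref{eq:FD}. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

\paragraph{Step 1. The set $C_n$ is empty unless $n\in\{n_L,n_H\}$.}
Let $x\in C_n$. Then $W(x)=W_n(x)$, so $t_{n+1}\le x\le t_n$ and hence $z_{n+1}<x<z_{n-1}$. Suppose that $z=z_m$ lies in $[L,H]$, where $m\ne n$. Since $W(z)\ge W_m(z)=G(z)$, \eqref{eq:square} and \eqref{eq:star} give
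\[
0<c_n(z-z_n)^2=G(z)-W_n(z)\le(c_n-A)(z-x)^2 .
\]
As $A>0$, it follows that
\begin{equation}\label{eq:closer}
|z-z_n|<|z-x| .
\end{equation}
If $z_n\le x<z_{n-1}$, then $z_{n-1}$ is infinite or violates \eqref{eq:closer}, so it lies outside $[L,H]$. Thus $z_n<H<z_{n-1}$, which implies $n=n_H$. If $z_{n+1}<x\le z_n$, then $z_{n+1}$ violates \eqref{eq:closer}. Thus $z_{n+1}<L<z_n$, which implies $n=n_L$.

\paragraph{Step 2. Each $C_n$ is an interval, closed in $(L,H)$.}
The set is closed because \eqref{eq:star} consists of weak inequalities that are continuous in $x$. Let $x_1<x<x_2$ with $x_1,x_2\in C_n$. The left side of \eqref{eq:star} is nonnegative, so $-k_n\ge0$. For $z\in[x_1,x_2]$, the left side is zero by Lemma~\ref{lem:shape}. Any other $z$ is farther from $x$ than from one of $x_1,x_2$, so the inequality for that point implies the inequality for $x$. Hence $x\in C_n$.

\paragraph{Step 3. The set $C$ is infinite.}
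The function $W-W^{FD}$ vanishes at $L$ and $H$ and is positive somewhere. So, for every small $\varepsilon$, the function $W(z)-W^{FD}(z)-\varepsilon z$ attains its maximum over $[L,H]$ in the interior. This gives supporting lines with infinitely many different slopes. By Lemma~\ref{lem:contact}, each contact point has only one.

\paragraph{Step 4. Read off the policy.}
By Steps 1--3, $C$ consists of one or two intervals, is closed in $(L,H)$, and has nonempty interior. Each $\mu\in C$ lies in $C_{N(\mu)}$, so $N(\mu)\in\{n_L,n_H\}$. By Lemma~\ref{lem:gaps}, no disclosure is optimal exactly on $C$, and on each component of $(L,H)\setminus C$ it is optimal to induce the two ends of that component. Full disclosure is never optimal, by Proposition~\ref{prop:full}, so partial disclosure is strictly optimal off $C$. The change of variable $x\mapsto(x-L)/(H-L)$ gives the two cases in the statement. \qed

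\subsection{Proof of Corollary~\ref{cor:partial}}

At a threshold $t_n\in(L,H)$, both $W_n$ and $W_{n-1}$ equal $W$, and their slopes $2k_nt_n$ and $2k_{n-1}t_n$ differ. By Lemma~\ref{lem:contact}, $t_n\notin C$. So the open set $(L,H)\setminus C$ is nonempty, and Proposition~\ref{prop:main} applies. If no threshold lies in $(L,H)$, then $W$ is a single piece $W_n$ on $[L,H]$. The failure of \eqref{eq:FD} forces $k_n<0$, and Section 4 applies. \qed

\end{document}
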